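\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Logarithmic Sobolev inequalities for Cauchy measures]{A short proof of the logarithmic Sobolev inequalities for generalised Cauchy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalised Cauchy measures; logarithmic Sobolev inequality; variable curvature.}

\begin{abstract}
We give a short proof of the weighted logarithmic Sobolev inequalities for generalised Cauchy measures studied by Huguet. A single argument replaces the separate treatments of dimensions one, two, and three or more. It yields the optimal order of weight and the optimal constant, in every dimension and for every value of the parameter.
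\end{abstract}
\maketitle

\section{Introduction}
The subject of this article is the family of generalised Cauchy measures on $\R^n$,
\[\mu_\beta(dx)=\frac{1}{Z_\beta}\,\omega(x)^{-\beta}\,dx,\qquad \omega(x)=1+|x|^2,\qquad \beta>n/2,\]
where $Z_\beta$ makes the total mass equal to one. Their tails are polynomial, so a logarithmic Sobolev inequality can only hold with an unbounded weight $\Omega$:
\[\Ent_{\mu_\beta}(f^2)\leq C\int_{\R^n}|\nabla f|^2\,\Omega\,d\mu_\beta,\qquad f\in\CC_c^\infty(\R^n).\]
Here $\Ent_\nu(g)=\nu(g\log g)-\nu(g)\log\nu(g)$.

Bobkov and Ledoux \cite{BobLed} obtained the weight $\omega^2$ and the constant $1/(\beta-1)$, for $\beta\geq(n+1)/2$ and $\beta>1$. The right order of growth for the weight is $\omega\log\omega$. It was reached, without explicit constants, by Hebisch and Zegarli\'nski \cite{HZ} and by Cattiaux, Guillin and Wu \cite{CGW}. On the line, Zhang, Qian and Liu \cite{ZQL} estimated the order of the constant in $\beta$.

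The explicit inequalities are due to Huguet \cite{Hug}, who computes the curvature of a generator with diffusion coefficient $(\sigma+|x|^2)\log(\sigma+|x|^2)$ and then tunes the scale $\sigma$. Three cases arise. For $n=1$, this gives the optimal constant. For $n\geq3$ and $\beta\leq n-1$, it gives the constant $4/(2\beta-n)$, against a lower bound of $2/(2\beta-n)$. For $n=2$, the curvature takes negative values, and a second argument, through disintegration and concentration, leads to a weight of order $\omega\log^2\omega$.

We treat all the cases at once, by proving that for every $n\geq1$ and $\beta>n/2$,
\begin{equation}\label{eq:main}
\Ent_{\mu_\beta}(f^2)\leq\frac{2}{2\beta-n}\int_{\R^n}|\nabla f|^2\,\omega\left(\frac{2\beta}{2\beta+n-2}+\log\omega\right)d\mu_\beta.
\end{equation}
For $n=1$ this is exactly the inequality of \cite{Hug}. For $n\geq2$ it is stronger and, as far as we know, new. (The constant printed in \cite{Hug} for $n=2$ needs a correction near $\beta=1$, which we explain in Section \ref{Sec:2d}.)

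The simplification comes from keeping the logarithm out of the generator. We use the operator with diffusion coefficient $\omega$, whose curvature takes a few lines to compute, and we integrate the usual Bakry--\'Emery differential inequality against $\kappa+\log\omega$, for a suitable number $\kappa$, instead of against $1$. This removes the rescaling, the sign study of remainder terms, the optimisation over parameters and the tensorisation.

The ingredients have precedents. The operator and the factorisation of its $\Gamma_2$ are those of Huguet's work on the Poincar\'e inequality \cite{Hug2}, and the unfactorised expression is already in \cite{ZQL}. Our criterion is an integrated form of the Feynman--Kac gradient bounds under variable curvature, for which see \cite{BHS} and \cite{CFG}. Related Feynman--Kac methods are applied to logarithmic Sobolev inequalities in \cite{BJ} and \cite{Ste}, and weights are inserted in the Fisher information in \cite{CGMZ}. Our contribution is the observation that $\kappa+\log\omega$ is an explicit supersolution for this operator, and that it gives the optimal constant. We prove both the criterion and the curvature bound, and quote only textbook properties of diffusion semigroups.

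The article is organised as follows. Section \ref{Sec:tools} contains a lower bound on the constant, the criterion and the curvature bound. Inequality \eqref{eq:main} is deduced from the last two in Section \ref{Sec:nd}, where the proof ends. Sections \ref{Sec:1d} and \ref{Sec:2d} compare it with the statements of \cite{Hug} in dimensions one and two.

\section{Generalised Cauchy measures and variable curvature}
\label{Sec:tools}
This section prepares the two tools of the proof. Before that, we identify the constant to aim for. The following bound, and the choice of test functions, come from \cite[Proposition 2.2]{Hug}. A differential inequality in the style of Herbst replaces the asymptotic estimates used there.

\begin{prop}\label{prop:lower}
Let $A,C\geq0$. If $\Ent_{\mu_\beta}(f^2)\leq\int|\nabla f|^2\omega(A+C\log\omega)\,d\mu_\beta$ for every $f\in\CC_c^\infty(\R^n)$, then $C\geq2/(2\beta-n)$.
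\end{prop}

\begin{proof}
Put $a=\beta-n/2$. The function $\ell(s)=\log\mu_\beta(\omega^s)$ is smooth and non-negative on $(0,a)$, and tends to $+\infty$ as $s\to a$. For $0<s<a$, the inequality extends to $f=\omega^{s/2}$, by multiplication with cut-offs $\chi(x/R)$ and dominated convergence. Since $\omega|\nabla f|^2\leq s^2\omega^s$, it gives
\[s(1-Cs)\,\ell'(s)\leq\ell(s)+As^2.\]
If $Ca<1$, Gr\"onwall's lemma bounds $\ell$ on $[a/2,a)$, a contradiction.
\end{proof}

In particular, no locally bounded weight which is $o(\omega\log\omega)$ at infinity is admissible. This excludes the weight $\omega$, claimed for $n\geq6$ in \cite[Theorem 2.3]{ZQL}.

From now on we work with the operator
\[Lf=\omega^\beta\dv(\omega^{1-\beta}\nabla f)=\omega\Delta f-2(\beta-1)\langle x,\nabla f\rangle,\]
which is symmetric for $\mu_\beta$, and we write
\[\Gamma(f,g)=\omega\langle\nabla f,\nabla g\rangle,\qquad\Gamma(f)=\Gamma(f,f),\qquad\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf).\]
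The operator $L$ is a weighted Laplacian for the metric $\omega^{-1}\langle\cdot,\cdot\rangle$, which is complete because $\int_0^\infty(1+r^2)^{-1/2}dr=\infty$. Hence it generates an ergodic Markov semigroup $(\BP_t)$, with the following classical properties \cite[Chapters 3 and 5]{BGL}. Let $g=f^2+\varepsilon$, with $f\in\CC_c^\infty(\R^n)$ and $\varepsilon>0$. Then $g_t=\BP_tg\geq\varepsilon$ is a smooth solution of $\partial_tg_t=Lg_t$, and de Bruijn's identity holds:
\begin{equation}\label{eq:bruijn}
\Ent_{\mu_\beta}(g)=\int_0^\infty\!\!\int q_t\,d\mu_\beta\,dt,\qquad\text{where}\quad q_t=\frac{\Gamma(g_t)}{g_t}.
\end{equation}
Moreover, if $\Gamma_2\geq0$, then $\Gamma(g_t)\leq\BP_t\Gamma(g)$. We need this last fact only to know that $q$ is bounded.

The criterion below follows the argument of Bakry and \'Emery \cite{BE}, which corresponds to a constant $\rho$ and to $W=1$.

\begin{prop}\label{prop:crit}
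Assume that $\Gamma_2\geq\rho\,\Gamma$ for a continuous function $\rho\geq0$. Let $W\geq0$ be a smooth function, tending to $+\infty$ at infinity, such that $LW$ and $\Gamma(W)$ are bounded. If
\[2\rho W-LW\geq2\lambda\]
for a constant $\lambda>0$, then for every $f\in\CC_c^\infty(\R^n)$,
\[\Ent_{\mu_\beta}(f^2)\leq\frac2\lambda\int W\,\Gamma(f)\,d\mu_\beta.\]
\end{prop}

\begin{proof}
With the notation above, put $h_t=\log g_t$. Then $q_t=g_t\Gamma(h_t)$ and $\partial_th_t=Lh_t+\Gamma(h_t)$, so that
\begin{align*}
Lq_t&=\Gamma(h_t)Lg_t+2g_t\Gamma(h_t,\Gamma(h_t))+g_tL\Gamma(h_t),\\
\partial_tq_t&=\Gamma(h_t)Lg_t+2g_t\Gamma(h_t,\Gamma(h_t))+2g_t\Gamma(h_t,Lh_t).
\end{align*}
Therefore $Lq_t-\partial_tq_t=2g_t\Gamma_2(h_t)\geq2\rho q_t$. Multiply by a non-negative $U\in\CC_c^\infty(\R^n)$ and integrate over $[0,T]\times\R^n$. As $L$ is symmetric and $q_T\geq0$, we get
\begin{equation}\label{eq:test}
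\int_0^T\!\!\int(2\rho U-LU)\,q_t\,d\mu_\beta\,dt\leq\int Uq_0\,d\mu_\beta.
\end{equation}

This remains true for $U=W$. Indeed, choose $\phi\in\CC_c^\infty([0,\infty))$ with $0\leq\phi(s)\leq s$ and $\phi(s)=s$ near $0$, and take $U_R=R\phi(W/R)\leq W$. As $R\to\infty$, we have $U_R\to W$ pointwise, while
\[LU_R=\phi'(W/R)\,LW+R^{-1}\phi''(W/R)\,\Gamma(W)\]
stays uniformly bounded and tends to $LW$. Since $q$ is bounded, we pass to the limit by dominated convergence in the term $LU_R$, and by Fatou's lemma in the term $2\rho U_R$.

Now let $T\to\infty$ in \eqref{eq:test} with $U=W$. By the hypothesis and \eqref{eq:bruijn},
\[2\lambda\Ent_{\mu_\beta}(f^2+\varepsilon)\leq\int W\,\frac{4f^2\,\Gamma(f)}{f^2+\varepsilon}\,d\mu_\beta\leq4\int W\,\Gamma(f)\,d\mu_\beta.\]
It remains to let $\varepsilon\to0$.
\end{proof}

The second tool is the curvature of $L$. The square is completed as in \cite{Hug2} and \cite{Hug}.

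\begin{prop}\label{prop:curv}
For every $n\geq1$ and every smooth function $f$,
\[\Gamma_2(f)\geq\frac{2\beta+n-2}{\omega}\,\Gamma(f).\]
\end{prop}

\begin{proof}
Write $p=\nabla f$ and $H=\Hess f$, let $L$ act on $p$ coordinatewise, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. The product rule gives
\begin{align*}
\tfrac12L(\omega|p|^2)&=\omega\langle p,Lp\rangle+\omega^2\|H\|^2+4\omega\langle Hx,p\rangle+\left(n\omega-2(\beta-1)|x|^2\right)|p|^2,\\
\omega\langle p,\nabla Lf\rangle&=\omega\langle p,Lp\rangle+2\omega\langle x,p\rangle\Tr H-2(\beta-1)\omega|p|^2.
\end{align*}
With $S=x\otimes p+p\otimes x-\langle x,p\rangle\id$, the difference of these two lines is
\[\Gamma_2(f)=\omega^2\|H\|^2+2\omega\Tr(HS)+(n\omega+2\beta-2)|p|^2.\]
Since $\|S\|^2=2|x|^2|p|^2+(n-2)\langle x,p\rangle^2$, we find
\[\Gamma_2(f)=\|\omega H+S\|^2+(n-2)\left(|x|^2|p|^2-\langle x,p\rangle^2\right)+(2\beta+n-2)|p|^2.\]
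The middle term is zero for $n=1$ and non-negative for $n\geq2$.
\end{proof}

\section{General case}
\label{Sec:nd}
In this section we combine the two tools. The curvature bound is positive but vanishes at infinity, whereas $-L\log\omega$ tends to a positive constant at infinity and is negative near the origin. The criterion lets each compensate for the other.

\begin{theorem}\label{thm:main}
Let $n\geq1$, $\beta>n/2$ and $\kappa=2\beta/(2\beta+n-2)$. For every $f\in\CC_c^\infty(\R^n)$,
\[\Ent_{\mu_\beta}(f^2)\leq\frac{2}{2\beta-n}\int_{\R^n}|\nabla f|^2\,\omega\,(\kappa+\log\omega)\,d\mu_\beta.\]
The constant $2/(2\beta-n)$ cannot be lowered, even at the cost of increasing $\kappa$.
\end{theorem}

\begin{proof}
Take $\rho=(2\beta+n-2)/\omega>0$, as in Proposition \ref{prop:curv}, and $W=\kappa+\log\omega$. The functions $\Gamma(W)=4|x|^2/\omega$ and
\[LW=\omega^\beta\dv(2x\,\omega^{-\beta})=\frac{4\beta}{\omega}-2(2\beta-n)\]
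are bounded. Since $2\rho W\geq2\rho\kappa=4\beta/\omega$, we have $2\rho W-LW\geq2(2\beta-n)$. Proposition \ref{prop:crit} with $\lambda=2\beta-n$ gives the inequality, and Proposition \ref{prop:lower} gives its optimality.
\end{proof}

For $n\geq2$ we have $\kappa\leq1$, so the optimal constant is attained with the weight $\omega(1+\log\omega)$, which depends on no parameter. For $n\geq3$ and $n/2<\beta\leq n-1$, the statement of \cite[Theorem 4.3]{Hug} is
\[\Ent_{\mu_\beta}(f^2)\leq\frac{4}{2\beta-n}\int_{\R^n}|\nabla f|^2\,\omega\left(\frac{2(n-2)}{2\beta-n}+\log\omega\right)d\mu_\beta.\]
In this range $2(n-2)/(2\beta-n)\geq2>\kappa$, so Theorem \ref{thm:main} implies it with half the constant.

Large values of $\beta$ are now allowed in every dimension. Applying the theorem to $f(\sqrt{2\beta}\,\cdot)$ and letting $\beta\to\infty$ gives the sharp inequality of Gross \cite{Gross} for the standard Gaussian measure $\gamma$ on $\R^n$, namely $\Ent_\gamma(f^2)\leq2\int|\nabla f|^2d\gamma$.

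\section{One-dimensional case}
\label{Sec:1d}
On the line, Theorem \ref{thm:main} coincides with \cite[Corollary 3.3]{Hug}.

\begin{coro}
Let $n=1$ and $\beta>1/2$. Every $f\in\CC_c^\infty(\R)$ satisfies
\[\Ent_{\mu_\beta}(f^2)\leq\frac{2}{2\beta-1}\int_\R f'^2\,\omega\left(\frac{2\beta}{2\beta-1}+\log\omega\right)d\mu_\beta,\]
and the constant $2/(2\beta-1)$ is optimal.
\end{coro}

In \cite{Hug}, this is derived from a curvature-dimension condition, Theorem 3.2 there. We have not needed that condition, but for completeness we verify it directly. After the dilation $x\mapsto x/\sqrt\sigma$, it reads as follows.

\begin{prop}
Let $n=1$, $\sigma>1$ and $W=\log\sigma+\log\omega$. The $\mu_\beta$-symmetric diffusion operator with carr\'e du champ $\widetilde\Gamma(f)=\omega Wf'^2$ satisfies $CD(2\beta-1,\infty)$, that is, $\widetilde\Gamma_2\geq(2\beta-1)\widetilde\Gamma$, exactly when $\log\sigma\geq2\beta/(2\beta-1)$.
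\end{prop}

\begin{proof}
With $D=\sqrt{\omega W}\,\partial_x$, the operator is $D^2-bD$, where
\[b=D\left(\beta\log\omega-\tfrac12\log(\omega W)\right)=\frac{x}{\sqrt\omega}\left((2\beta-1)W^{1/2}-W^{-1/2}\right).\]
Hence $\widetilde\Gamma(f)=(Df)^2$ and $\widetilde\Gamma_2(f)=(D^2f)^2+(Db)(Df)^2$, so the condition means $Db\geq2\beta-1$. Differentiating,
\[Db=2\beta-1+\frac{(2\beta-1)W-2\beta}{\omega}+\frac{x^2}{\omega W}.\]
Sufficiency follows from $W\geq\log\sigma$, and necessity from the value at $x=0$.
\end{proof}

\section{Two-dimensional case}
\label{Sec:2d}
The plane needs no separate argument. Here $\kappa=1$, and Theorem \ref{thm:main} takes the following form.

\begin{coro}\label{cor:2d}
Let $n=2$ and $\beta>1$. Every $f\in\CC_c^\infty(\R^2)$ satisfies
\[\Ent_{\mu_\beta}(f^2)\leq\frac{1}{\beta-1}\int_{\R^2}|\nabla f|^2\,\omega\,(1+\log\omega)\,d\mu_\beta,\]
and the constant $1/(\beta-1)$ is optimal.
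\end{coro}

Let us compare this with \cite[Theorem 5.3]{Hug}, where the weight is $\omega(k+\log\omega)^2$, with $k=2\beta/(2\beta-1)\in(1,2)$. As $(k+u)^2\geq k^2(1+u)$ for $u\geq0$, the corollary gives
\begin{equation}\label{eq:square}
\Ent_{\mu_\beta}(f^2)\leq\frac{1}{k^2(\beta-1)}\int_{\R^2}|\nabla f|^2\,\omega\,(k+\log\omega)^2\,d\mu_\beta.
\end{equation}
The proof in \cite{Hug} arrives at constants $\mathcal M_\beta(\lambda)\geq(1+\lambda)/(\beta-1)$, indexed by $\lambda>0$. Inequality \eqref{eq:square} improves on each of them, for every $\beta>1$.

In the last display of that proof, however, the factor $1/(\beta-1)$ is replaced by $2/(2\beta-1)$, and the constant in the statement is
\[M_\beta=\frac{4k^3+2+\frac{k}{2\beta}+4k\sqrt{\bigl(k^2+\frac1{8\beta}\bigr)^2+k}}{2\beta-1}.\]
Since $M_\beta\geq8k^3/(2\beta-1)$, this version also follows from \eqref{eq:square} whenever $4k^5(2-k)\geq1$, in particular for all $\beta\geq1.005$. We do not claim it for all $\beta>1$, because it is false when $\beta$ is close enough to $1$. To see this, fix a non-zero $f\in\CC_c^\infty(\R^2)$ and let $\beta\to1$. The density of $\mu_\beta$ is $(\beta-1)\omega^{-\beta}/\pi$, so
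\[\Ent_{\mu_\beta}(f^2)\sim\frac{\beta-1}{\pi}\,\log\left(\frac1{\beta-1}\right)\int_{\R^2}\frac{f^2}{\omega}\,dx.\]
Meanwhile the integral in \eqref{eq:square} is $O(\beta-1)$, and $M_\beta$ stays bounded.

We end with an independent check of the inequality in Corollary \ref{cor:2d}, by a radial change of variables of the kind used in \cite{Wang} and \cite{CGGR}. The smooth map
\[T(y)=\sqrt{e^{|y|^2}-1}\;\frac{y}{|y|},\qquad T(0)=0,\]
sends the Gaussian measure $\frac{\beta-1}{\pi}e^{-(\beta-1)|y|^2}dy$ to $\mu_\beta$. With $u=|y|^2=\log\omega(T(y))$, the squared singular values of its differential are $(e^u-1)/u$ and $ue^{2u}/(e^u-1)$. Both are at most $e^u(1+u)$. Gross' inequality for this Gaussian measure has constant $1/(\beta-1)$, and applying it to $f\circ T$ gives the inequality again.

\end{document}
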